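\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{trm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\AF}{{\mathcal{AF}}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\tB}{\widetilde{\mathfrak B}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Bridge moves and cyclic quiver Grassmannians]
{Bridge moves, cyclic quiver Grassmannians and affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

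\begin{abstract}
We give a short proof of the theorems of Feigin, Lanini and P\"utz on the
quiver Grassmannians $X(k,n,\omega)$, including their realization as unions of
affine Schubert varieties. The cells come from Gaussian elimination. The
irreducible components come from a single exchange rule for affine
permutations, which for $\omega=1$ is the bridge move from the theory of totally
nonnegative Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

A quiver Grassmannian $\Gr_{\bf e}(M)$ parametrizes the subrepresentations of
dimension vector $\bf e$ in a quiver representation $M$. This paper deals with
a family of such varieties for the cyclic quiver, studied by Feigin, Lanini and
P\"utz in \cite{FLP23} and, in a special case, in \cite{FLP21}. Its members are
related to total positivity, and they occur as special fibers of local models of
Shimura varieties \cite{G01,HN02a}. Our purpose is to prove the three main
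theorems of \cite{FLP23} by linear algebra.

We fix integers $1\le k<n$ and $\omega\ge1$, and write
\[
m=n\omega,\qquad q=k\omega,\qquad [n]=\{1,\dots,n\},\qquad \bZ_n=\bZ/n\bZ .
\]
Let $\Delta_n$ be the quiver with vertices $i\in\bZ_n$ and arrows $i\to i+1$.
The representation $U_m$ has at the vertex $i$ a space $M^{(i)}$ with basis
$v^{(i)}_1,\dots,v^{(i)}_m$. The arrows send $v^{(i)}_j$ to $v^{(i+1)}_{j+1}$
for $j<m$, and $v_m^{(i)}$ to zero. We study the projective variety
\[
X=X(k,n,\omega)=\Gr_{(q,\dots,q)}(U_m)\subset\prod_{i\in\bZ_n}\Gr_q(M^{(i)}),
\]
taken with its reduced structure.

\begin{trm}\label{trm:1}
The irreducible components $X_I$ of $X$ are indexed by the $k$-element subsets
$I\subset[n]$, and all have dimension $\omega k(n-k)$. Every $X_I$ is normal and
Cohen--Macaulay with rational singularities. It is resolved by a smooth quiver
Grassmannian, which is an iterated $\bP^1$-bundle.
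\end{trm}

Besides $\Aut(U_m)$, the torus $T=\bC^*\times(\bC^*)^{\bZ_n}$ acts on $X$, by
\[
(s,\gamma).v_j^{(i)}=s^{j-1}\gamma_{i-j+1}\,v_j^{(i)} .
\]
The first factor defines a Bia\l ynicki-Birula decomposition, in which points
are sorted by their limits as $s\to0$. Its parts are labeled by the set $\cB$ of
$(k,n,\omega)$ bounded affine permutations (Definition~\ref{dfn:B}).

\begin{trm}\label{trm:2}
The parts of the Bia\l ynicki-Birula decomposition of $X$ are affine spaces
$C_f$, $f\in\cB$, and $\dim C_f$ is the length of $f$. The cell $C_f$ is
$T$-stable, has a single $T$-fixed point $p_f$, and is the $\Aut(U_m)$-orbit of
$p_f$.
\end{trm}

Now let $\AF_n$ be the affine flag variety of $SL_n$, with Schubert varieties
$X_w$. For a $k$-element subset $I\subset[n]$ define an element $w(I)$ of the
affine Weyl group by
\[
w(I)(i)=\begin{cases} i-k\omega+n\omega,& i\in I,\\
i-k\omega,& i\in[n]\setminus I.\end{cases}
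\]

\begin{trm}\label{trm:3}
There is a closed embedding $\Psi:X\to\AF_n$ with $\Psi(X_I)=X_{w(I)}$ for all
$I$. Thus $X$ is a union of $\binom nk$ Schubert varieties. The Iwahori subgroup
of the loop group of $GL_n$ surjects onto $\Aut(U_m)$ in such a way that $\Psi$
is equivariant, and $\Psi$ maps each $C_f$ onto a Schubert cell.
\end{trm}

The main point in these theorems is that $X$ has no components other than the
$X_I$. In \cite{FLP23}, and in the sequel \cite{FLP23b}, the authors rely on the
work of P\"utz \cite{Pue20}, who finds the components by estimating the
dimensions of the strata of isomorphic subrepresentations. The cells and the
torus action are taken from \cite{Pue20,LP20} and the resolution from
\cite{PuRe23}; Theorem~\ref{trm:3} is deduced last. Another route to the
components is the equality of the admissible and permissible sets. Kottwitz and
Rapoport \cite{KR00} proved it in the minuscule case, which is $\omega=1$. Haines
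and Ng\^o \cite{HN02b} proved it for all dominant coweights of $GL_n$, using cones
of alcoves and a lemma of Deodhar on the Bruhat order.

We use none of these results. They are replaced by Lemma~\ref{lem:bridge}, whose
proof takes a few lines: discard the positions where $f\in\cB$ attains one of its
two bounds, and exchange two increasing neighbors among the remaining values. For
$\omega=1$ this is the step of the BCFW bridge decomposition
\cite[\S3.2]{ABCGPT}, and the plan of climbing by reflections until a translation
is reached is that of \cite{KR00}. Our observation is that the bridge move works
for every $\omega$. We have not seen it used in this way. The lattice model
\cite{G01,HN02a,FLP23}, the echelon form argument for Schubert cells and the
definition of the resolution \cite{FLP21,PuRe23} are known, and we prove what we
need about them.

Apart from basic facts on Grassmannians and the lattice description of $\AF_n$,
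we quote one result: affine Schubert varieties are normal and Cohen--Macaulay
with rational singularities. It is used only for the corresponding sentence of
Theorem~\ref{trm:1}, which \cite{FLP23} also takes from the literature.

Section~\ref{sec:chains} describes $X$ by chains of spaces of Laurent series.
Section~\ref{sec:cells} contains the proof of Theorem~\ref{trm:2}. The components
and their resolutions are found in Section~\ref{sec:geometry}. In
Section~\ref{sec:flags} we read off Theorem~\ref{trm:3} and complete the proof of
Theorem~\ref{trm:1}.

\section{Quiver Grassmannians and lattice chains}\label{sec:chains}

\subsection{The realization}
Let $K=\bC((t^{-1}))$. The degree of a nonzero series is the largest exponent of
$t$ occurring in it, and $E_a\subset K$ is the subspace of series of degree at
most $a$. By a \emph{chain} we mean a sequence $V=(V_i)_{i\in\bZ}$ of subspaces
of $K$ with $V_{i-1}\subset V_i$ and $V_{i+n}=t^nV_i$.

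We identify
\[
M^{(i)}=E_{i+m}/E_i,\qquad v^{(i)}_j=t^{\,i+m+1-j},
\]
where the spaces for $i$ and $i+n$ are matched by multiplication by $t^n$. The
arrows of $U_m$ are then induced by the identity map of $K$. Taking preimages in
$K$ of the subspaces of $M^{(i)}$, we get
\begin{equation}\label{eq:X}
X=\{\text{chains } V:\ E_i\subset V_i\subset E_{i+m},\ \dim V_i/E_i=q
\text{ for all } i\}.
\end{equation}

\subsection{Group actions}
Put $z=t^{-n}$, so that $K$ is a vector space over $\bC((z))$ with basis
$t,\dots,t^n$. The Iwahori subgroup $\tB\subset GL_n(\bC((z)))$ consists of the
$\bC((z))$-linear automorphisms of $K$ which preserve degrees. An element
$g\in\tB$ is the same thing as a family of series $e_a=g(t^a)$, $a\in\bZ$, with
\begin{equation}\label{eq:B}
\deg e_a=a,\qquad e_{a+n}=t^ne_a .
\end{equation}
Indeed, for such a family the triangular map $\sum c_at^a\mapsto\sum c_ae_a$ lies
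in $\tB$. The action on the quotients $E_{i+m}/E_i$ gives a homomorphism
$\rho:\tB\to\Aut(U_m)$, through which $\tB$ acts on \eqref{eq:X}.

\begin{lem}\label{lem:aut}
The homomorphism $\rho$ is surjective.
\end{lem}
\begin{proof}
Let $A\in\Aut(U_m)$. The class of $t^a$ in $M^{(a-m)}=E_a/E_{a-m}$ is
$v_1^{(a-m)}$. Lift its image under $A$ to $e_a\in E_a$, in such a way that
$e_{a+n}=t^ne_a$. The hyperplane $E_{a-1}/E_{a-m}$ is the image of the incoming
arrow, so $A$ maps it onto itself. Hence $\deg e_a=a$, and \eqref{eq:B} defines
$g\in\tB$. Now $\rho(g)$ and $A$ agree on the vectors $v_1^{(i)}$, which generate
$U_m$.
\end{proof}

An element $(s,\gamma)\in T$ multiplies $t^a\in M^{(i)}$ by $s^{i+m-a}\gamma_a$.
The scalar $s^{i+m}$ has no effect on subspaces, so $T$ acts on \eqref{eq:X} by
\begin{equation}\label{eq:T}
t^a\longmapsto s^{-a}\gamma_a\,t^a .
\end{equation}

\section{Cellular decomposition}\label{sec:cells}

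\subsection{Juggling patterns and bounded affine permutations}
An \emph{affine permutation} is a bijection $f:\bZ\to\bZ$ with $f(i+n)=f(i)+n$.
Its \emph{inversions} are the pairs $i<j$ with $f(i)>f(j)$. Its \emph{length}
$l(f)$ is the number of inversions up to simultaneous translation by $n$. We let
$p_f$ be the chain whose $i$-th space consists of the series with all exponents
in $f(\bZ_{\le i})$.

\begin{dfn}[\cite{FLP23}]\label{dfn:B}
The set $\cB$ of \emph{$(k,n,\omega)$ bounded affine permutations} consists of the
affine permutations $f$ such that
\[
i\le f(i)\le i+m\ \text{ for all } i,\qquad \sum_{i=1}^n(f(i)-i)=nq=km .
\]
\end{dfn}

For $V\in X$, the sets $S_i=\{\deg v:\ 0\ne v\in V_i\}$ satisfy
\begin{equation}\label{eq:S}
\begin{gathered}
\bZ_{\le i}\subset S_i\subset\bZ_{\le i+m},\qquad |S_i\setminus\bZ_{\le i}|=q,\\
S_{i-1}\subset S_i,\qquad S_{i+n}=S_i+n .
\end{gathered}
\end{equation}
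Such sequences are the generalized juggling patterns of \cite{FLP23}, up to the
relabeling $a\mapsto i+m+1-a$ of $S_i\setminus\bZ_{\le i}$. The next lemma is
standard in the combinatorics of juggling (cf.\ \cite[\S3]{KLS13}).

\begin{lem}\label{lem:jug}
The rule $S_i=f(\bZ_{\le i})$ is a bijection from $\cB$ to the set of sequences
satisfying \eqref{eq:S}. In particular, $p_f\in X$ for $f\in\cB$.
\end{lem}
\begin{proof}
Assume \eqref{eq:S}. The sets $S_{i-1}\subset S_i$ contain $\bZ_{\le i-1}$ and
have $q$ and $q+1$ further elements. So $S_i\setminus S_{i-1}$ is a single
integer $f(i)$, and $i\le f(i)\le i+m$. Since $\bigcap S_i=\emptyset$ and
$\bigcup S_i=\bZ$, the map $f$ is an affine permutation with
$S_i=f(\bZ_{\le i})$.

Conversely, if $f$ is an affine permutation with $i\le f(i)\le i+m$, then
$S_i=f(\bZ_{\le i})$ satisfies \eqref{eq:S}, except possibly for the value of
$b=|S_i\setminus\bZ_{\le i}|$. This number does not depend on $i$, because $S_i$
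and $\bZ_{\le i}$ both gain one element at each step. Counting the pairs $(j,i)$
with $j\le i<f(j)$, up to simultaneous translation by $n$, gives
$nb=\sum_{j=1}^n(f(j)-j)$. Hence $b=q$ exactly when $f\in\cB$.
\end{proof}

For $f\in\cB$, let $C_f$ be the set of $V\in X$ whose sets of degrees are
$S_i=f(\bZ_{\le i})$. It is the intersection of $X$ with a product of Schubert
cells of the Grassmannians $\Gr_q(M^{(i)})$, so it is locally closed. By the
lemma, $X=\bigsqcup_{f\in\cB}C_f$.

\subsection{Coordinates on the cells}
Let $x=(x_{ij})$ be a family of complex numbers indexed by the inversions of
$f\in\cB$, with $x_{i+n,j+n}=x_{ij}$. Put
\begin{equation}\label{eq:u}
u_i=t^{f(i)}+\sum_{j>i,\ f(j)<f(i)}x_{ij}\,t^{f(j)} .
\end{equation}
The sum is finite, since $j\le f(j)$. By \eqref{eq:B} there is $g\in\tB$ sending
$t^{f(i)}$ to $u_i$ for all $i$. We set $V(x)=gp_f$. Thus $u_i\in V(x)_i$, and
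\begin{equation}\label{eq:V}
V(x)_i=E_i\oplus\mathrm{span}\{u_j:\ j\le i<f(j)\}.
\end{equation}

\begin{prop}\label{prop:cell}
The map $x\mapsto V(x)$ is an isomorphism $\bA^{l(f)}\to C_f$, and
$C_f=\tB p_f$.
\end{prop}
\begin{proof}
As $\tB$ preserves degrees, $V(x)\in\tB p_f\subset C_f$. Now take any $V\in C_f$.
By Gaussian elimination, $V_i$ contains a monic series $u_i$ of degree $f(i)$
whose other exponents all lie outside $S_i$. It is unique, because a nonzero
difference of two such series would be an element of $V_i$ with degree outside
$S_i$. In particular $u_{i+n}=t^nu_i$. The integers outside $S_i$ are the $f(j)$
with $j>i$, so the $u_i$ have the form \eqref{eq:u} for some $x$. By
\eqref{eq:V} we have $V(x)_i\subset V_i$, and equality holds by dimension.
Uniqueness of the $u_i$ shows that $V$ determines $x$.

So the map is bijective and $C_f=\tB p_f$. It is a morphism by \eqref{eq:V}. Its
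inverse is a morphism because $x_{ij}$ is an entry of the reduced echelon basis
of $V_i/E_i$, and such entries are regular on a Schubert cell of a Grassmannian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trm:2}]
By Proposition~\ref{prop:cell} and Lemma~\ref{lem:aut}, $C_f$ is an affine space
of dimension $l(f)$ and is the $\Aut(U_m)$-orbit of $p_f=V(0)$. The action
\eqref{eq:T} preserves degrees, hence preserves $C_f$. By \eqref{eq:u} it is given
there by
\[
x_{ij}\longmapsto s^{f(i)-f(j)}\,\gamma_{f(j)}\gamma_{f(i)}^{-1}\,x_{ij}.
\]
All the exponents $f(i)-f(j)$ are positive. Hence $p_f$ is the only fixed point
in $C_f$, for $\bC^*$ as well as for $T$, and every point of $C_f$ tends to $p_f$
as $s\to0$. Since the $C_f$ partition $X$, they are the attracting sets.
\end{proof}

\section{Geometric properties}\label{sec:geometry}

\subsection{Bridge moves}
For a $k$-element subset $I\subset[n]$ put $\tilde I=I+n\bZ$, and define
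$f_I\in\cB$ by
\[
f_I(i)=\begin{cases} i+m,& i\in\tilde I,\\ i,& i\notin\tilde I.\end{cases}
\]
These are exactly the $f\in\cB$ with $f(i)-i\in\{0,m\}$ for all $i$. Here is the
key lemma.

\begin{lem}\label{lem:bridge}
Suppose that $f\in\cB$ is not one of the $f_I$. Then there are $i<j<i+n$ with
$f(i)<f(j)$ such that the affine permutation $h$, obtained from $f$ by exchanging
the values at $i+rn$ and $j+rn$ for all $r\in\bZ$, belongs to $\cB$.
\end{lem}
\begin{proof}
The set $F=\{a\in\bZ:\ a<f(a)<a+m\}$ is a nonempty union of residue classes
modulo $n$. Since $n$ divides $m$, we have $F-m=F$, and $f$ maps every residue
class outside $F$ onto itself. Therefore $f(F)=F$. Moreover $F$ contains at least
two classes, for otherwise the sum $\sum_{a=1}^n(f(a)-a)=km$ would have exactly
one term not divisible by $m$.

As $f(a)<f(a+n)$, the restriction of $f$ to $F$ is not decreasing. Choose
consecutive elements $i<j$ of $F$ with $f(i)<f(j)$. Then $j<i+n$, and
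\begin{itemize}
\item $f(i)$ is an element of $F$ greater than $i$, so $f(i)\ge j$;
\item $f(j)-m$ is an element of $F$ smaller than $j$, so $f(j)-m\le i$.
\end{itemize}
Thus $i<j\le f(i)<f(j)\le i+m$. It follows that $h(i)=f(j)\in[i,i+m]$ and
$h(j)=f(i)\in[j,j+m]$. The exchange does not alter the sum in
Definition~\ref{dfn:B}, so $h\in\cB$.
\end{proof}

\begin{example}
Take $(k,n,\omega)=(1,3,2)$ and write $f$ as $[f(1),f(2),f(3)]$. The moves at
$(i,j)=(1,2),(2,3),(1,2),(2,4)$ give
\[
[3,4,5]\to[4,3,5]\to[4,5,3]\to[5,4,3]\to[1,8,3]=f_{\{2\}} .
\]
The last move jumps over the position $3$, which has left $F$.
\end{example}

\begin{lem}\label{lem:curve}
For $f$ and $h$ as in Lemma~\ref{lem:bridge}, one has
$C_f\subset\overline{C_h}\setminus C_h$.
\end{lem}
\begin{proof}
The pair $(i,j)$ is an inversion of $h$. For $c\in\bC^*$, let $V\in C_h$ be the
point whose coordinates $x_{i+rn,j+rn}$ equal $c$, the others being zero. Its
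vectors \eqref{eq:u} are $u_i=t^{f(j)}+ct^{f(i)}$ and $u_j=t^{f(i)}$, their
multiples by powers of $t^n$, and $u_a=t^{f(a)}$ in the other residue classes.
Since $i<j$, we have
\[
c^{-1}u_i=t^{f(i)}+c^{-1}t^{f(j)}\in V_i,\qquad u_i-cu_j=t^{f(j)}\in V_j .
\]
So every $V_a$ contains a vector which tends to $t^{f(a)}$ as $c\to\infty$. For
each $b$, those with $a\le b<f(a)$ lie in $V_b$, and their classes tend to a basis
of $(p_f)_b/E_b$. Hence $V\to p_f$ and $p_f\in\overline{C_h}$. As $\overline{C_h}$
is $\tB$-stable, it contains the orbit $C_f$, which is disjoint from $C_h$.
\end{proof}

\subsection{Irreducible components}

\begin{thm}\label{thm:components}
The irreducible components of $X$ are the $\binom nk$ distinct varieties
$X_I=\overline{C_{f_I}}$. They have dimension $\omega k(n-k)$.
\end{thm}
\begin{proof}
By the two lemmas, each cell other than the $C_{f_I}$ lies in the closure of a
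cell of larger dimension. There are finitely many cells, so $X=\bigcup_IX_I$.

The inversions of $f_I$ are the pairs with $i\in\tilde I$, $j\notin\tilde I$ and
$i<j<i+m$. There are $k$ choices of $i$ modulo $n$, and then $\omega(n-k)$ choices
of $j$. So all $X_I$ have dimension $\omega k(n-k)$. They are distinct, because
the disjoint cells $C_{f_I}$ are open in their closures.
\end{proof}

\begin{rem}
The proof uses that $\omega$ divides $q$ only to exclude that $F$ is a single
residue class. If instead $q=k\omega+e$ with $0<e<\omega$, the moves can be
repeated until $F$ is a single class. Then $f(i)=i+n\lambda_i$, where $\lambda$ is
a permutation of $(\omega^k,e,0^{n-k-1})$. All these $f$ have the same length
$\sum_{i<j}|\lambda_i-\lambda_j|$, so they label the components of
$\Gr_{(q,\dots,q)}(U_{n\omega})$, which is again equidimensional. This agrees with
\cite{HN02b}.
\end{rem}

\subsection{Desingularization}
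Consider the quiver with vertices $(i,r)\in\bZ_n\times[m]$ and arrows
\[
(i,r)\to(i,r-1),\qquad (i-1,r-1)\to(i,r)\qquad(2\le r\le m).
\]
Let $\hat U$ be its representation with the space $E_{i+m}/E_{i+m-r}$ at $(i,r)$
and with all maps induced by the identity of $K$. We put
\[
d_I(i,r)=|\tilde I\cap(i-r,i]|,\qquad \hat X_I=\Gr_{d_I}(\hat U).
\]
Up to renumbering the vertices, this is the variety used in \cite{FLP23,PuRe23}.
A point of $\hat X_I$ is a family of subspaces $L_i^r\subset K$, for $i\in\bZ$ and
$0\le r\le m$, such that $L_i^0=E_{i+m}$, $L^r_{i+n}=t^nL_i^r$, and
\begin{equation}\label{eq:L}
L_{i-1}^{r-1}\subset L_i^r\subset L_i^{r-1},\qquad
\dim L_i^r/E_{i+m-r}=d_I(i,r)\qquad(r\in[m]).
\end{equation}
The inclusions imply that $E_{i+m-r}\subset L_i^r\subset E_{i+m}$, and that every
layer $L^r$ is a chain, as $L^r_{i-1}\subset L^{r-1}_{i-1}\subset L^r_i$. Since
$d_I(i,m)=q$, we obtain a morphism $\pi_I:\hat X_I\to X$, $L\mapsto L^m$.

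\begin{thm}\label{thm:desing}
The variety $\hat X_I$ is an iterated $\bP^1$-bundle of dimension
$\omega k(n-k)$. The map $\pi_I$ has image $X_I$ and is an isomorphism over
$C_{f_I}$.
\end{thm}
\begin{proof}
Let $\chi$ be the indicator function of $\tilde I$. We choose the layers
$L^1,\dots,L^m$ in turn. Given $L^{r-1}$, the spaces $L_1^r,\dots,L_n^r$ are chosen
independently, and \eqref{eq:L} says that $L_i^r$ lies between
$L_{i-1}^{r-1}\subset L_i^{r-1}$ with
\[
\dim L_i^r/L_{i-1}^{r-1}=\chi(i),\qquad \dim L_i^{r-1}/L_i^r=1-\chi(i-r+1).
\]
If $i\in\tilde I$ and $i-r+1\notin\tilde I$, this is the choice of a line in the
rank two bundle $L_i^{r-1}/L_{i-1}^{r-1}$. Otherwise $L_i^r$ is one of the two
given spaces. The first case occurs for $k\cdot\omega(n-k)$ pairs
$(i,r)\in[n]\times[m]$, which proves the first claim.

Let $V\in C_{f_I}$. The degrees greater than $i$ occurring in $V_i$ form the set
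$\tilde I\cap(i,i+m]$. Therefore the spaces
\[
\sigma(V)_i^r=V_i+E_{i+m-r}
\]
have the dimensions required in \eqref{eq:L}, and they clearly satisfy the
inclusions. These dimensions being constant, $\sigma:C_{f_I}\to\hat X_I$ is a
morphism, and it is a section of $\pi_I$. If $\pi_I(L)=V$, then $L_i^r$ contains
$V_i$ and $E_{i+m-r}$, so $L=\sigma(V)$ by dimension. Thus $\pi_I^{-1}(C_{f_I})$
maps isomorphically onto $C_{f_I}$. It has the same dimension as the irreducible
projective variety $\hat X_I$, so it is dense, and
$\pi_I(\hat X_I)=\overline{C_{f_I}}$.
\end{proof}

\section{Affine Schubert varieties}\label{sec:flags}

\subsection{Notation}
Let $\fB=\tB\cap SL_n(\bC((z)))$. The affine flag variety
$\AF_n=SL_n(\bC((z)))/\fB$ is the set of chains $V$ such that, for some $N$ and
all $i$,
\[
E_{i-N}\subset V_i\subset E_{i+N},\qquad \dim V_i/E_{i-N}=N .
\]
For fixed $N$ these chains form a closed subvariety of a product of $n$
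Grassmannians, and this gives $\AF_n$ its structure of an ind-variety. The affine
Weyl group $W_n$ consists of the affine permutations $w$ with
$\sum_{i=1}^n(w(i)-i)=0$. For $w\in W_n$ the Schubert cell is $\fB p_w$, and the
Schubert variety $X_w$ is its closure.

Note that $\fB p_w=\tB p_w$. Indeed, the diagonal matrices with entries in
$\bC[[z]]^*$ lie in $\tB$ and fix $p_w$, and every $g\in\tB$ can be multiplied on
the right by such a matrix to make its determinant equal to $1$.

\subsection{The embedding}

\begin{proof}[Proof of Theorem~\ref{trm:3}]
For $V$ in \eqref{eq:X} put $\Psi(V)=(t^{-q}V_i)_{i\in\bZ}$. This chain satisfies
the conditions above with $N=m$. The map $\Psi$ is a closed embedding, being the
restriction of a product of linear embeddings of Grassmannians.

Conjugation by $t^q$ is an automorphism of $\tB$. By Lemma~\ref{lem:aut}, the
homomorphism $\rho'(g)=\rho(t^qgt^{-q})$ maps $\tB$ onto $\Aut(U_m)$, and
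$\Psi(\rho'(g)V)=g\Psi(V)$. For $f\in\cB$ we have $\Psi(p_f)=p_w$, where
$w\in W_n$ is given by $w(i)=f(i)-q$. Hence $\Psi(C_f)=\tB p_w=\fB p_w$. For
$f=f_I$ we get $w=w(I)$, so $\Psi(X_I)=X_{w(I)}$. Theorem~\ref{thm:components} now
gives $\Psi(X)=\bigcup_IX_{w(I)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trm:1}]
The components, their dimension and their resolutions are given by
Theorems~\ref{thm:components} and~\ref{thm:desing}. For every $w\in W_n$, the
complex Schubert variety $X_w$ is normal, Cohen--Macaulay and has rational
singularities \cite[Theorem~8.2.2]{Kum02}; for the loop group setting see also
\cite{Fal03} and \cite[Theorem~0.3]{PR08}. This applies to
$X_I\simeq X_{w(I)}$.
\end{proof}

\end{document}
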